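\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\TD}{{}^3\!D_4}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
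\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Triality groups as regular Galois groups]
{Steinberg triality groups \\ as regular Galois groups over $\Q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regular inverse Galois problem for the finite simple groups
$\TD(q)$. Let $p\geq 5$ be a prime with $p\not\equiv 0,\pm1 \pmod 7$. Put
$q=p$ if $p\equiv\pm4,\pm5\pmod{21}$, and $q=p^2$ if
$p\equiv\pm2,\pm10\pmod{21}$. We prove that every almost simple group with
socle $\TD(q)$ is the Galois group of a regular extension of $\Q(t)$, and that
$\TD(q)$ has a GAR-realization over $\Q$. In particular, every finite embedding
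problem over $\Q$ with kernel $\TD(q)$ has a proper solution. The extensions
come from an orthogonal local system of rank eight on the moduli space of five
points on the line, given by the cohomology of a tensor product of three Gauss
hypergeometric local systems. Its Frobenius twist is induced both by triality
and by an automorphism of the base. The first fact determines the monodromy
group, and the second gives the descent to $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite group. A regular realization of $H$ over $\Q$ is a Galois
extension $N/\Q(t)$ with group $H$ such that $\Q$ is algebraically closed in
$N$. The regular inverse Galois problem asks whether one always exists (see
\cite{malle-matzat,volklein}). By Hilbert's irreducibility theorem, a single
regular realization yields infinitely many linearly disjoint extensions with
group $H$ of every number field. For simple groups there is a stronger notion,
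that of a GAR-realization, due to Matzat \cite{matzat}. It gives a solution of
all finite embedding problems with kernel $H$, and is thus what one needs in
order to pass from simple groups to composite ones. In this paper we construct
such realizations for an infinite family of Steinberg's triality groups
$\TD(q)$.

For several families of exceptional groups over prime fields, regular
realizations over $\Q$ have been obtained by the rigidity method. The groups
$G_2(p)$ were treated by Thompson and by Feit--Fong, and the groups $F_4(p)$,
$E_6(p)$, ${}^2E_6(p)$ and $E_8(p)$, for $p$ in certain residue classes, by
Malle (see \cite{malle} and \cite[Ch.~II]{malle-matzat}). The congruences were
later removed for $E_8(p)$ by Yun \cite{yun} and Guralnick--Malle
\cite{guralnick-malle}, and for $F_4(p)$ by Guralnick--L\"ubeck--Yu
\cite{guralnick-lubeck-yu}. For the triality groups, the rigid triples of
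Malle \cite{malle} give realizations over abelian number fields. To our
knowledge, the only triality group for which a regular realization over $\Q$
has appeared is $\TD(2)$, one of the small groups handled by Shiina
\cite{shiina} through the computation of braid orbits.

One source of difficulty is the outer automorphism of order three of $\TD(p)$.
It fixes every rational semisimple conjugacy class, whereas an outer
automorphism cannot fix all the classes of a rigid generating tuple. One is
led to classes whose field of values contains a cyclic cubic field, and these
have to occur in Galois conjugate triples. We make room for them by replacing
the line with a surface, on which the conjugate classes lie along different
boundary divisors.

Our result is the following. Let $p\geq5$ be a prime with
$p\not\equiv0,\pm1\pmod 7$, and let
\begin{equation}\label{def-q}
q=\begin{cases}
p & \text{if } p\equiv \pm4,\pm5 \pmod{21},\\
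p^2 & \text{if } p\equiv \pm2,\pm10 \pmod{21}.
\end{cases}
\end{equation}
Then \emph{$\TD(q)$ has a GAR-realization over $\Q$, and every group between
$\TD(q)$ and its automorphism group has a regular realization over $\Q$.} This
settles the regular inverse Galois problem for $\TD(p)$ on a set of primes of
density $1/3$, and for $\TD(p^2)$ on a second set of density $1/3$. We do not
treat the other triality groups.

To describe the construction, let $\zeta$ be a primitive $21$st root of unity
in characteristic $p$. For $n$ prime to $21$, let $M_n$ be the local system of
rank two on $\PP^1\setminus\{0,1,\infty\}$ with eigenvalues $\zeta^{\pm n}$ at
$0$, eigenvalues $\zeta^{\pm8n}$ at $\infty$, and a transvection at $1$. The
parabolic cohomology, in the variable $z$, of
$$
M_1(z/x_1)\otimes M_4(z/x_2)\otimes M_{16}(z/x_3)
$$
is an orthogonal local system $\cV$ of rank eight on an open subset $B$ of the
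torus $\Gm^3/\Gm$. The surface $B$ is the moduli space of the five points
$0,\infty,x_1,x_2,x_3$. Replacing $\zeta$ by $\zeta^4$ amounts to a cyclic
permutation of the $x_i$, and replacing $\zeta$ by $\zeta^8$ amounts to
inverting them. Hence the isomorphism class of $\cV$ is Galois invariant on a
twisted form of the torus, which is a rational surface over $\Q$.

The substitution $\zeta\mapsto\zeta^4$ has a second description, which is not
visible in this formula. On a curve along which only $x_2$ varies, the
monodromy of $\cV$ lifts to $\Spin(8)$ and is glued from two hypergeometric
groups of rank three, lying in two Levi subgroups of type $A_2$. The gluing is
rigid, and there is a triality automorphism which preserves both Levi subgroups
and acts on the eigenvalues as $\zeta\mapsto\zeta^4$. The monodromy is
therefore isomorphic to its twist by a Steinberg endomorphism of type $\TD$,
and so it reduces to the finite group of fixed points.

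The method of compensating the Galois action by automorphisms of the base goes
back to Shih \cite{shih}, and is developed in \cite[Ch.~I]{malle-matzat}. The
use of parabolic cohomology in inverse Galois theory is due to
Dettweiler--Reiter \cite{dettweiler-reiter} and Dettweiler--Wewers
\cite{dettweiler-wewers}, following the work of Katz \cite{katz}. The passage
from an object isomorphic to its twist to a reduction to a fixed subgroup is
carried out for Higgs bundles, in particular for triality, by
Garc\'{\i}a-Prada--Ramanan \cite{garcia-prada-ramanan}; in our setting this
step rests on the Lang--Steinberg theorem. The new ingredient is the local
system $\cV$ with its two symmetries. No machine computation is used.

In Section \ref{spin} we set up the two Levi subgroups and prove the rigidity
of the gluing. In Section \ref{triality} we show that the resulting elements
generate $\TD(q)$. In Section \ref{local-system} we construct $\cV$ and compute
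its monodromy. The descent to $\Q$ is carried out in Section \ref{galois}, where
the main results are Theorem \ref{main} and Corollary \ref{embedding}.

\section{Hypergeometric groups and Levi subgroups of $\Spin(8)$}\label{spin}

Throughout the paper $p$ and $q$ are as in (\ref{def-q}), $k$ is an algebraic
closure of $\F_p$, and $\zeta\in k$ is a primitive $21$st root of unity. We say
that $m\in\Z/21$ is an {\bf exponent} of an operator if $\zeta^m$ is one of its
eigenvalues. We fix the following elements of $\Z/21$, with indices read
modulo $3$:
$$
(\alpha_1,\alpha_2,\alpha_3)=(1,4,16),\qquad
(\beta_1,\beta_2,\beta_3)=(8,11,2).
$$
They satisfy $\alpha_{i+1}=4\alpha_i$, $\beta_i=8\alpha_i$ and
$\sum\alpha_i=\sum\beta_i=0$.

\subsection{Hypergeometric groups}

The next lemma is due to Levelt (see \cite{beukers-heckman}). We recall the
proof, since we use it in positive characteristic.

\begin{lemma}\label{levelt}
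Let $P$ and $Q$ be coprime monic polynomials of degree $n\geq2$ over a field,
with non-zero constant terms. Up to simultaneous conjugation, there is exactly
one pair $(a,b)$ of invertible $n\times n$ matrices with characteristic
polynomials $P$ and $Q$ and with $\rank(a-b)=1$. The group generated by $a$ and
$b$ is irreducible.
\end{lemma}

\begin{proof}
The companion matrices form such a pair. Let $(a,b)$ be any such pair. If $U$
is a proper non-zero invariant subspace, then $a-b$ vanishes on $U$ or on the
quotient by $U$, so that $P$ and $Q$ have a common factor. This proves
irreducibility. Choose $v\neq0$ such that $v,av,\dots,a^{n-2}v$ lie in the
hyperplane $\ker(a-b)$. Then $a^jv=b^jv$ for $j\leq n-1$. These $n$ vectors are
independent, for otherwise they would span a proper invariant subspace. In the
basis which they form, $a$ and $b$ are the companion matrices.
\end{proof}

\subsection{Two subsystems of type $A_2$}

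Let $V$ be an eight-dimensional orthogonal space over $k$, with a hyperbolic
basis $e_1,\dots,e_4,f_1,\dots,f_4$. Let $G=\Spin(V)$, and write
$g\mapsto\bar g$ for the projection to $\SO(V)$. Let $T\subset G$ be the maximal
torus which is diagonal in this basis, and let $\varepsilon_i$ be the weight
of $e_i$. The root system is $\Phi=\{\pm\varepsilon_i\pm\varepsilon_j\}$, and we
denote its Weyl group by $W$. Consider the roots
$$
\begin{array}{lll}
r_1=\varepsilon_1-\varepsilon_3, & r_2=\varepsilon_2-\varepsilon_1, &
r_3=\varepsilon_3-\varepsilon_2,\\
s_1=\varepsilon_4-\varepsilon_3, & s_2=\varepsilon_2+\varepsilon_3, &
s_3=-\varepsilon_2-\varepsilon_4.
\end{array}
$$
Each row has sum zero and spans a subsystem of type $A_2$.

\begin{lemma}\label{omega}
(1) The roots $r_1,r_2,s_1,s_2$ are a basis of the root lattice.

(2) The linear map $\omega$ defined by $r_i\mapsto r_{i+1}$ and
$s_i\mapsto s_{i+1}$ is an automorphism of $\Phi$, whose class in
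$\Aut(\Phi)/W$ has order three.
\end{lemma}

\begin{proof}
The usual simple roots are $-r_2$, $-r_3$, $-s_1$ and $r_3-s_3$, which gives
(1). The inner product $(r_i,s_j)$ is $1$, $-1$ or $0$ according as $j-i$ is
$0$, $1$ or $2$ modulo $3$. Hence $\omega$ is an isometry of order three of the
root lattice, and so it preserves $\Phi$. It sends $\varepsilon_3=(r_3+s_2)/2$
to $(r_1+s_3)/2=(\varepsilon_1-\varepsilon_2-\varepsilon_3-\varepsilon_4)/2$,
and therefore does not lie in $W$.
\end{proof}

The root lattice has index $4$ in the character group of $T$. So, for
$m,n\in\Z/21$, there is a unique element $t(m,n)\in T$ of order dividing $21$
on which $r_i$ takes the value $\zeta^{m\alpha_i}$ and $s_i$ takes the value
$\zeta^{n\alpha_i}$, for all $i$. By construction,
\begin{equation}\label{omega-t}
(\omega\lambda)(t(m,n))=\lambda(t(m,n))^4\qquad\text{for every }\lambda\in\Phi.
\end{equation}
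We need three of these elements. Their exponents on the $e_i$ are as follows,
as one checks by evaluating the $r_i$ and the $s_i$.
$$
\begin{array}{c|cccc}
 & e_1&e_2&e_3&e_4\\ \hline
t_-:=t(1,1) & 11&15&10&11\\
t_0:=t(1,8) & 4&8&3&11\\
t_+:=t(8,8) & 4&15&17&4
\end{array}
$$
In particular $t_0$ has eight distinct exponents on $V$, forming the set
\begin{equation}\label{exponents}
\cE=\{\pm3,\pm4,\pm8,\pm11\}.
\end{equation}

Let $L_-$ and $L_+$ be the Levi subgroups of $G$ containing $T$ whose roots are
the $\pm r_i$ and the $\pm s_i$, respectively. Put
$$
E_-=\langle e_1,e_2,e_3\rangle,\quad \ell_-=\langle e_4\rangle,\qquad
E_+=\langle f_2,e_3,e_4\rangle,\quad \ell_+=\langle e_1\rangle,
$$
and let $E_\pm^*$ and $\ell_\pm^*$ be the spans of the basis vectors of opposite
weights. The image $\bar L_\pm$ of $L_\pm$ is the group of isometries which
preserve each summand of
$V=E_\pm\oplus E_\pm^*\oplus\ell_\pm\oplus\ell_\pm^*$. It is identified with
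$\GL(E_\pm)\times\GL(\ell_\pm)$. Since $\SL(E_\pm)$ is simply connected, the
derived group of $L_\pm$ maps isomorphically onto it. By a {\bf root element}
of $L_\pm$ we mean an $L_\pm$-conjugate of a non-trivial element of one of its
root subgroups. The root elements correspond to the transvections in
$\SL(E_\pm)$.

The table above gives the following exponents.
\begin{equation}\label{table}
\begin{array}{c|c|c}
 & E_- & \ell_-\\ \hline
t_0 & 4,\,8,\,3 & 11\\
t_- & 11,\,15,\,10 & 11
\end{array}
\qquad\qquad
\begin{array}{c|c|c}
 & E_+ & \ell_+\\ \hline
t_0 & 13,\,3,\,11 & 4\\
t_+ & 6,\,17,\,4 & 4
\end{array}
\end{equation}
Thus $t_0$ and $t_\pm$ agree on $\ell_\pm$, while on $E_\pm$ they have the same
determinant and no common eigenvalue.

\subsection{Admissible pairs}

\begin{definition}
A pair $(g_-,g_+)\in L_-\times L_+$ is {\bf admissible} if, for both signs,
$g_\pm$ is conjugate to $t_\pm$ in $L_\pm$ and $g_\pm t_0^{-1}$ is a root
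element of $L_\pm$.
\end{definition}

Admissibility can be tested on $V$.

\begin{lemma}\label{lifting}
The projection to $\SO(V)$ is a bijection from the set of admissible pairs onto
the set of pairs $(c_-,c_+)\in\bar L_-\times\bar L_+$ such that, for both signs,

(a) $c_\pm$ has the same eigenvalues as $t_\pm$ on $E_\pm$ and on $\ell_\pm$;

(b) $c_\pm-\bar t_0$ has rank one on $E_\pm$.
\end{lemma}

\begin{proof}
The image of an admissible pair satisfies (a) and (b). Conversely, assume (a)
and (b). The three eigenvalues on $E_\pm$ are distinct, so $c_\pm$ is conjugate
to $\bar t_\pm$ in $\bar L_\pm$. Hence $c_\pm$ has a unique lift $g_\pm$ of odd
order, and this is its only lift which is conjugate to $t_\pm$ in $L_\pm$. By
(b) and (\ref{table}), $c_\pm\bar t_0^{\,-1}$ is a transvection in
$\SL(E_\pm)$. So $g_\pm t_0^{-1}=zu$, where $u$ is a root element and $z$ lies in
the kernel of the projection, which has order two. The image of
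$g_\pm t_0^{-1}$ in $L_\pm/[L_\pm,L_\pm]$ has odd order. Therefore
$z\in[L_\pm,L_\pm]$, and hence $z=1$.
\end{proof}

\begin{proposition}\label{rigidity}
(1) Admissible pairs exist, and they form a single orbit under simultaneous
conjugation by $T$.

(2) If $(g_-,g_+)$ is admissible, the group $\langle g_-,t_0,g_+\rangle$ is
irreducible on $V$.
\end{proposition}

\begin{proof}
Fix a sign. By Lemma \ref{levelt}, the elements $c_\pm$ satisfying (a) and (b)
form one non-empty orbit under the centralizer of $\bar t_0$ in $\GL(E_\pm)$.
This centralizer is the image of $T$. So admissible pairs exist, and if
$(g_-,g_+)$ and $(g'_-,g'_+)$ are two of them, there are $a_\pm\in T$ with
$g'_\pm=a_\pm g_\pm a_\pm^{-1}$. The centres $Z(L_-)$ and $Z(L_+)$ have
dimension two, and their intersection is finite by Lemma \ref{omega}. Hence
$T=Z(L_-)Z(L_+)$, and we can write $a_-^{-1}a_+=z_-z_+^{-1}$ with
$z_\pm\in Z(L_\pm)$. The element $a_-z_-=a_+z_+$ conjugates the first pair to
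the second. This proves (1).

By (\ref{exponents}), a subspace invariant under $t_0$ is spanned by some of the
$e_i$ and $f_i$. By Lemma \ref{levelt}, the group $\langle g_\pm,t_0\rangle$ is
irreducible on $E_\pm$, and hence on $E_\pm^*$. So a subspace invariant under
$\langle g_-,t_0,g_+\rangle$ contains all or none of the vectors in each of the
sets
$$
\{e_1,e_2,e_3\},\quad\{f_2,e_3,e_4\},\quad\{f_1,f_2,f_3\},\quad\{e_2,f_3,f_4\}.
$$
Consecutive sets in this list meet, and together they contain the whole basis.
This proves (2).
\end{proof}

\section{Triality and the groups $\TD(q)$}\label{triality}

Let $\Delta=(\Z/21)^\times/\{\pm1\}$. This is a cyclic group of order six, the
product of the subgroups $\langle4\rangle$ of order three and $\langle8\rangle$
of order two. Write $q=p^d$, with $d\in\{1,2\}$. By (\ref{def-q}), the class of
$p$ in $\Delta$ has order $3d$, and the class of $q$ has order three.

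We will use twice that \emph{the stabilizer in $\Delta$ of the set $\cE$ is
trivial}. Indeed, an element of the stabilizer preserves the subset $\{\pm3\}$
of non-units, so it is $1$ or $8$, and $8\cdot8=1$ does not lie in $\cE$.

\subsection{Reduction to the group of fixed points}

Write $q\equiv\pm4^j\pmod{21}$ with $j\in\{1,2\}$, and put
$\varphi=\pm\omega^{-j}$ with the same sign. Composing the standard $q$-power
Frobenius map of $G$ with an automorphism which normalizes $T$ and induces
$\varphi$, we obtain a Steinberg endomorphism $F$ of $G$ such that $F(T)=T$ and
$$
\lambda(F(t))=(\varphi\lambda)(t)^q\qquad\text{for }\lambda\in\Phi,\ t\in T.
$$
Since $-1\in W$, the class of $\varphi$ in $\Aut(\Phi)/W$ has order three.
Therefore
$$
H:=G^F\cong\TD(q)
$$
(see \cite[Ch.~22]{malle-testerman}). The group $H$ is simple and non-abelian.
It thus acts faithfully on $V$, and no non-trivial element acts as a scalar. We
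identify $H$ with its image in $\GL(V)$.

\begin{proposition}\label{reduction}
There is an admissible pair with $g_-,g_+\in H$. Moreover $t_0\in H$.
\end{proposition}

\begin{proof}
By (\ref{omega-t}) and the choice of $\varphi$, every root takes the same value
on $t(m,n)$ and on $F(t(m,n))$. Both have order dividing $21$, so they are
equal. Thus $F$ fixes $t_-$, $t_0$ and $t_+$. As $\varphi$ preserves the two
subsystems of type $A_2$, the map $F$ preserves $L_\pm$ and its set of root
elements. Hence $F$ sends admissible pairs to admissible pairs.

Let $(g_-,g_+)$ be admissible. By Proposition \ref{rigidity}, there is $a\in T$
with $F(g_\pm)=ag_\pm a^{-1}$ for both signs. The Lang--Steinberg theorem for the
connected group $T$ gives $b\in T$ with $a=F(b)^{-1}b$. The admissible pair
$(bg_-b^{-1},bg_+b^{-1})$ is then fixed by $F$.
\end{proof}

\subsection{Generation}

By Kleidman's classification \cite{kleidman}, and since $q$ is odd, every
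maximal subgroup of $H$ is of one of the following kinds:
\begin{enumerate}
\item[(i)] a parabolic subgroup, or the centralizer of an involution;
\item[(ii)] a group with a normal subgroup which is a central product
$C_{q^2+q+1}\circ\SL_3(q)$ or $C_{q^2-q+1}\circ\SU_3(q)$;
\item[(iii)] $G_2(q)$, $\PGL_3(q)$ or $\PGU_3(q)$;
\item[(iv)] $(C_{q^2\pm q+1})^2.\SL_2(3)$ or $C_{q^4-q^2+1}.4$;
\item[(v)] $\TD(q_0)$, where $q$ is a proper power of $q_0$.
\end{enumerate}
Here $C_n$ is the cyclic group of order $n$.

We also use three standard facts on irreducible modules over $k$, valid for
$p\geq5$ (see \cite[\S5.4]{kleidman-liebeck} and \cite{lubeck}). Those of
$\SL_3(q)$ and $\SU_3(q)$ of dimension at most $8$ have dimension $1$, $3$, $6$
or $8$, and the ones of dimension $8$ are Frobenius twists of the adjoint
module. The group $G_2(q)$ has none of dimension $8$. All those of $\TD(p)$ can
be written over $\F_{p^3}$.

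\begin{proposition}\label{generation}
If $(g_-,g_+)$ is an admissible pair in $H$, then $g_-$, $t_0$ and $g_+$
generate $H$.
\end{proposition}

\begin{proof}
Suppose that these elements lie in a maximal subgroup $M$. Then $M$ is
irreducible on $V$ by Proposition \ref{rigidity}. So $M$ has no non-trivial
normal $p$-subgroup, and its centre consists of scalars and is trivial. This
excludes (i).

Suppose that $M$ has a non-trivial normal subgroup $M_0$ which is a quotient of
$\SL_3(q)$ or $\SU_3(q)$. By Clifford's theorem, $V$ is a sum of non-trivial
irreducible $M_0$-modules of the same dimension. This dimension divides $8$, so
it equals $8$. In case (ii) the cyclic factor would then act by scalars, which
is impossible. If $M$ is $\PGL_3(q)$ or $\PGU_3(q)$, it follows that $V$ is a
Frobenius twist of the adjoint module tensored with a character. Every
semisimple element of $M$ then has a repeated eigenvalue, contrary to
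(\ref{exponents}). As $G_2(q)$ cannot be irreducible on $V$, cases (ii) and
(iii) are excluded.

The groups in (iv) have order prime to $p$, whereas $g_+t_0^{-1}$ has order $p$.
In case (v) we have $q=p^2$ and $q_0=p$. The characteristic polynomial of $t_0$
then has coefficients in $\F_{p^3}$, so that $p^3\cE=\cE$. This is impossible,
because $p$ has order six in $\Delta$.
\end{proof}

\subsection{Outer automorphisms}

We write $V^{(p^i)}$ for the $H$-module obtained from $V$ by raising all matrix
entries to the power $p^i$, and use the same notation for other representations
and for local systems.

\begin{proposition}\label{outer}
(1) There is an isomorphism $\mu:\Out(H)\to\langle p\rangle\subset\Delta$ such
that, for $\theta\in\Aut(H)$ and $i\geq0$, one has
$\theta^*V\cong V^{(p^i)}$ if and only if $\mu([\theta])=p^i$ in $\Delta$.

(2) The normalizer of $H$ in $\GL(V)$ is $k^\times\times H$.
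\end{proposition}

\begin{proof}
Up to conjugation in $G$, the group $H$ is the group of fixed points of
$\tau F_p^d$, where $F_p$ is the standard $p$-power Frobenius map and $\tau$ is
a graph automorphism of order three commuting with it. By Steinberg's theorem
(see \cite[\S2.5]{gls}), $\Out(H)$ is cyclic of order $3d$ and is generated by
the class of $F_p$. We define $\mu$ by $\mu([F_p])=p$. Since $V$ is defined
over $\F_p$, we have $F_p^*V\cong V^{(p)}$. The exponents of $t_0$ on
$V^{(p^i)}$ form the set $p^i\cE$, so the modules $V^{(p^i)}$ with
$0\leq i<3d$ are pairwise non-isomorphic. This proves (1).

An element of the normalizer induces an automorphism $\theta$ with
$\theta^*V\cong V$. By (1) it is inner, and (2) follows from Schur's lemma.
\end{proof}

\section{A local system of rank eight}\label{local-system}

All local systems in this section have coefficients in $k$ and are defined over
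the finite field $\F_p(\zeta)$. We fix an embedding $\Qbar\subset\C$. By the
comparison theorems, we may regard the local systems either as \'etale sheaves
on varieties over $\Qbar$ or as sheaves on their complex points.

\subsection{Construction and symmetries}

For $m\in\Z/21$, let $K_m$ be the local system of rank one on $\C^*$ with
exponent $m$ along a positively oriented circle. For $n\in\Delta$, let $M_n$ be
the local system of rank two on $\C^*\setminus\{1\}$ with exponents $\pm n$ at
$0$, exponents $\pm8n$ at $\infty$, and a transvection at $1$. By Lemma
\ref{levelt} it exists, is irreducible, and is unique up to isomorphism. Its
determinant is trivial, so it is symplectic. We write $M_n(w)$ and $K_m(w)$ for
the pull-backs by a function $w$.

Let $S=\Gm^3/\Gm$ be the split torus over $\Q$ with homogeneous coordinates
$x=(x_1:x_2:x_3)$, and let $B\subset S$ be the open subset where the $x_i$ are
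distinct. Let $\cU\subset\Gm^4/\Gm$ be the set of points $(x_1:x_2:x_3:z)$ with
distinct coordinates, and let $f:\cU\to B$ be the projection. We define
$$
\cF_n=\bigotimes_{i=1}^3M_{n\alpha_i}(z/x_i),\qquad
\cV_n=\im\bigl(R^1f_!\cF_n\to R^1f_*\cF_n\bigr).
$$
Since $\cU$ is the complement of five disjoint sections in $B\times\PP^1$, the
sheaf $\cV_n$ is a local system on $B$. Its fibre at $x$ is the {\bf parabolic
cohomology}
$$
(\cV_n)_x=H^1(\PP^1,\iota_*\cF_{n,x}),
$$
where $\cF_{n,x}$ is the restriction of $\cF_n$ to
$f^{-1}(x)=\C^*\setminus\{x_1,x_2,x_3\}$, and $\iota$ is the inclusion in
$\PP^1$ (see \cite{dettweiler-wewers}). As $\cF_n$ is symplectic, Poincar\'e
duality equips $\cV_n$ with a non-degenerate symmetric bilinear form.

We let $\Delta$ act on $S$, preserving $B$, by
\begin{equation}\label{delta-action}
4\cdot x=(x_3:x_1:x_2),\qquad 8\cdot x=(x_1^{-1}:x_2^{-1}:x_3^{-1}).
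\end{equation}

\begin{proposition}\label{symmetries}
For every $n\in\Delta$ the following hold.

(1) $\cV_n^{(p)}\cong\cV_{pn}$.

(2) $\delta^*\cV_n\cong\cV_{\delta n}$ for $\delta\in\Delta$.

(3) $\sigma^*\cV_n\cong\cV_{\kappa(\sigma)n}$ for $\sigma\in\Gal(\Qbar/\Q)$,
where $\kappa:\Gal(\Qbar/\Q)\to\Delta$ is a continuous homomorphism which does
not depend on $n$.
\end{proposition}

\begin{proof}
The uniqueness of $M_n$ gives $M_n^{(p)}\cong M_{pn}$ and
$M_n(1/w)\cong M_{8n}(w)$. The first isomorphism implies (1). The second
implies (2) for $\delta=8$, on lifting $\delta$ to $\cU$ by $z\mapsto1/z$. For
$\delta=4$, the pull-back of $\cF_n$ is
$$
M_{n\alpha_1}(z/x_3)\otimes M_{n\alpha_2}(z/x_1)\otimes M_{n\alpha_3}(z/x_2)
\cong\cF_{4n},
$$
and this completes the proof of (2).

By the branch cycle argument \cite[Lemma 2.8]{volklein}, the local monodromies
of $\sigma^*M_n$ at $0,1,\infty$ are conjugate to the $m$-th powers of those of
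$M_n$. Here $m\in\widehat\Z^\times$ is the value at $\sigma$ of the cyclotomic
character or of its inverse, according to convention. Let $\kappa(\sigma)$ be
the class of $m$ in $\Delta$. The $m$-th power of a transvection is a
transvection, so $\sigma^*M_n\cong M_{\kappa(\sigma)n}$. The map $f$ and the
functions $z/x_i$ are defined over $\Q$, and (3) follows.
\end{proof}

For the rest of the section we write $\cV=\cV_1$ and $\cF_x=\cF_{1,x}$.

\subsection{Local monodromy}

For each ordering $(i,j,l)$ of $\{1,2,3\}$, consider the {\bf chamber}
$$
B_{ijl}=\{x\in B(\C)\;:\;|x_i|<|x_j|<|x_l|\}.
$$
Its fundamental group is abelian. It is generated by the loops $X_1,X_2,X_3$,
where $X_i$ turns $x_i$ once around the origin in the positive direction and
keeps the other two coordinates fixed.

\begin{proposition}\label{chambers}
The restriction of $\cV$ to $B_{ijl}$ is a direct sum of eight local systems of
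rank one. The exponents of $(X_i,X_j,X_l)$ on them are
$$
\begin{array}{ll}
\pm(\alpha_l-\alpha_j,\ \alpha_j,\ -\alpha_l), &
\pm(\beta_i,\ \alpha_l-\beta_i,\ -\alpha_l),\\[2pt]
\pm(-\beta_i,\ \alpha_l+\beta_i,\ -\alpha_l), &
\pm(-\beta_i,\ \beta_j,\ \beta_i-\beta_j).
\end{array}
$$
In particular $\cV$ has rank eight.
\end{proposition}

\begin{proof}
Cover $\PP^1$ by the open sets
$$
U_i=\{|z|<|x_j|\},\quad U_j=\{|x_i|<|z|<|x_l|\},\quad U_l=\{|z|>|x_j|\}.
$$
The first and the last are disjoint, and the other two intersections are
annuli. On these annuli $\cF_x$ has exponents $\pm\beta_i\pm\alpha_j\pm\alpha_l$
and $\pm\beta_i\pm\beta_j\pm\alpha_l$, respectively. None of these is zero.
Indeed, $\pm\alpha_j\pm\alpha_l$ is either $\pm\alpha_i$ or a multiple of $3$,
while $\beta_i$ is a unit different from $\pm\alpha_i$; and the same holds with
$\alpha$ and $\beta$ interchanged. So $\cF_x$ has no cohomology on the annuli,
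and the Mayer--Vietoris sequence gives
$$
\cV_x=H^1(U_i,\iota_*\cF_x)\oplus H^1(U_j,\iota_*\cF_x)\oplus
H^1(U_l,\iota_*\cF_x).
$$
The three open sets, with their marked points, form locally trivial families
over $B_{ijl}$. Hence this is a decomposition of local systems.

On the family $U_j$, the factor $M_{\alpha_i}(z/x_i)$ is the sum of the
$K_a(z/x_i)$ with $a=\pm\beta_i$, and $M_{\alpha_l}(z/x_l)$ is the sum of the
$K_b(z/x_l)$ with $b=\pm\alpha_l$. In the coordinate $w=z/x_j$, the local
system $\cF_1$ is therefore the sum of the four terms
$$
K_a(x_j/x_i)\otimes K_b(x_j/x_l)\otimes(K_{a+b}\otimes M_{\alpha_j})(w).
$$
The cohomology of $\iota_*(K_{a+b}\otimes M_{\alpha_j})$ on an annulus around
$|w|=1$ is identified by restriction with its cohomology on $\C^*$, which does
not depend on $x$. The groups $H^0$ and $H^2$ vanish, and the Euler
characteristic is $-2+1$, so $H^1$ is a line. Each term thus contributes a
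local system of rank one with exponents $(-a,a+b,-b)$. These are the second and
third pairs in the statement.

On $U_i$ we put $w=z/x_i$, and obtain the four terms
$$
K_a(x_i/x_j)\otimes K_b(x_i/x_l)\otimes(K_{a+b}\otimes M_{\alpha_i})(w),
\qquad a=\pm\alpha_j,\quad b=\pm\alpha_l.
$$
Now the cohomology is taken on $\C$, so the dimension of $H^1$ is one minus the
dimension of the invariants at $w=0$. It is zero if $a+b=\pm\alpha_i$, and one
otherwise. The terms which contribute are those with
$(a,b)=\pm(-\alpha_j,\alpha_l)$. Their exponents $(a+b,-a,-b)$ form the first
pair.

In the same way, on $U_l$ we put $w=z/x_l$, and obtain the terms
$$
K_a(x_l/x_i)\otimes K_b(x_l/x_j)\otimes(K_{a+b}\otimes M_{\alpha_l})(w),
\qquad a=\pm\beta_i,\quad b=\pm\beta_j.
$$
Those with $a+b=\pm\beta_l$ have an invariant at $\infty$ and do not contribute.
The remaining two have $(a,b)=\pm(\beta_i,-\beta_j)$, and their exponents
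$(-a,-b,a+b)$ form the last pair.
\end{proof}

\begin{lemma}\label{collision}
Let $i\in\{1,3\}$, and let $u$ be the monodromy of $\cV$ when $x_2$ describes a
small circle around $x_i$. Then $\rank(u-1)\leq2$.
\end{lemma}

\begin{proof}
Let $D$ be a small open disc centred at $x_i$, and let $x_2$ move in a smaller
concentric disc. The restrictions of $\iota_*\cF_x$ to $\PP^1\setminus D$ form a
locally constant family over the whole of the smaller disc, centre included.
So the monodromy on $H^1(\PP^1\setminus D,\iota_*\cF_x)$ is trivial. Hence the
image of $u-1$ lies in the kernel of the restriction to $\PP^1\setminus D$,
which is a quotient of $H^1_c(D,\iota_*\cF_x)$.

On $D\setminus\{x_i,x_2\}$ the two local monodromies of $\cF_x$ have the form
$J\otimes1\otimes1$ and $1\otimes J\otimes1$, up to the order of the factors,
where $J$ is a transvection of $k^2$. Each has four-dimensional invariants. The
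Euler characteristic with compact supports of $\iota_*\cF_x$ on $D$ is
therefore $-8+4+4=0$. The group $H^0_c$ vanishes, and $H^2_c$ is the space of
coinvariants, which has dimension two. So $H^1_c$ has dimension two.
\end{proof}

\subsection{The monodromy group}

The map $x\mapsto x_3/x_1$ is a locally trivial fibration of $B(\C)$ over
$\C^*\setminus\{1\}$. Consider the fibre
$$
Y=\{(1:y:3)\;:\;y\in\C^*\setminus\{1,3\}\},
$$
with base point $y_0=2\sqrt{-1}$, which lies in $B_{123}$. Let $\gamma_-$,
$\gamma_0$ and $\gamma_+$ be the positively oriented circles $|y|=1/2$, $|y|=2$
and $|y|=4$, joined to $y_0$ along the positive imaginary axis. They generate
$\pi_1(Y)$, and $\gamma_0\gamma_-^{-1}$ and $\gamma_+\gamma_0^{-1}$ are simple
loops around $y=1$ and $y=3$. Let $c_-$, $c_0$ and $c_+$ be the monodromies of
$\cV$ along $\gamma_-$, $\gamma_0$ and $\gamma_+$.

\begin{proposition}\label{fibre}
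There is an isometry $\cV_{y_0}\cong V$ under which $c_0=\bar t_0$ and
$(c_-,c_+)$ is the image of an admissible pair.
\end{proposition}

\begin{proof}
We write out Proposition \ref{chambers} for three chambers. Up to an overall
sign in each triple, the exponents of $(X_1,X_2,X_3)$, in this order, are
$$
\begin{array}{c|cccc}
B_{123} & (12,4,5) & (8,8,5) & (13,3,5) & (13,11,18)\\
B_{213} & (1,15,5) & (5,11,5) & (6,10,5) & (13,11,18)\\
B_{132} & (12,4,5) & (13,4,4) & (13,17,12) & (13,6,2).
\end{array}
$$
At the base point $c_0$ is the monodromy along $X_2$, so it has eight distinct
eigenvalues. As $c_0$ is an isometry, each eigenline pairs non-trivially only
with the line of inverse eigenvalue. We can therefore choose a hyperbolic basis
in which $e_1,\dots,e_4$ have the exponents in the first row, and
$f_1,\dots,f_4$ have the opposite ones. Then $c_0=\bar t_0$.

The eigenspaces of $X_3$ are $E_-$, $E_-^*$, $\ell_-$ and $\ell_-^*$, with
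exponents $5$, $16$, $18$ and $3$. The region of $B(\C)$ where
$|x_1|,|x_2|<|x_3|$ contains $B_{123}$, $B_{213}$ and $\gamma_-$. Rotation of
$x_3$ is a circle action on this region, so $X_3$ defines an automorphism of
$\cV$ over the whole of it. Its eigenspaces are thus local subsystems, and
$c_-\in\bar L_-$. The circle $|y|=1/2$ is the loop $X_2$ of $B_{213}$. By the
second row, $c_-$ has exponents $15,11,10$ on $E_-$ and $11$ on $\ell_-$.

Similarly, the eigenspaces of $X_1$ are $E_+$, $E_+^*$, $\ell_+$ and
$\ell_+^*$, with exponents $13$, $8$, $12$ and $9$. Using the region where
$|x_1|<|x_2|,|x_3|$ and the third row, we find that $c_+\in\bar L_+$, with
exponents $4,17,6$ on $E_+$ and $4$ on $\ell_+$. In view of (\ref{table}),
condition (a) of Lemma \ref{lifting} holds.

Let $u=c_\pm c_0^{-1}$. By Lemma \ref{collision}, $u-1$ has rank at most two on
$V$. The actions of $u$ on $E_\pm$ and on $E_\pm^*$ are contragredient, so $u-1$
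has the same rank on both. This rank is at most one, and it is not zero because
$c_\pm$ and $c_0$ have different eigenvalues on $E_\pm$. This is condition (b).
\end{proof}

\begin{theorem}\label{monodromy}
For a suitable identification $\cV_{y_0}\cong V$, the monodromy group of $\cV$
on $B$ contains $H$ and is contained in $k^\times\times H$.
\end{theorem}

\begin{proof}
By Propositions \ref{rigidity} and \ref{reduction}, we can modify the isometry
of Proposition \ref{fibre} by an element of $T$ so that the admissible pair lies
in $H$. By Proposition \ref{generation}, the image of $\pi_1(Y)$ is then $H$.
Since $Y$ is a fibre of a fibration, the image of $\pi_1(Y)$ in $\pi_1(B(\C))$
is a normal subgroup. We conclude by (2) of Proposition \ref{outer}.
\end{proof}

\section{Galois realizations over $\Q$}\label{galois}

\subsection{Descent}

Let $\Omega=\Qbar(S)$. The group
$$
\cG=\Gal(\Qbar/\Q)\times\Delta
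$$
acts faithfully on $\Omega$, the first factor on the constants and the second
through (\ref{delta-action}). This action comes from an action on the scheme
$B_{\Qbar}$. Hence the maximal algebraic extension $\widetilde\Omega$ of
$\Omega$ unramified over $B_{\Qbar}$ is Galois over $\Omega^{\cG}$. Its Galois
group $\Pi$ fits in an exact sequence
$$
1\longrightarrow\overline\Pi\longrightarrow\Pi\longrightarrow\cG
\longrightarrow1,
$$
where $\overline\Pi=\pi_1^{\text{\'et}}(B_{\Qbar})$.

Let $\rho_n$ be the representation of $\overline\Pi$ defined by $\cV_n$. By (2)
and (3) of Proposition \ref{symmetries}, there is a continuous homomorphism
$\nu:\cG\to\Delta$, whose restriction to the factor $\Delta$ is bijective, such
that
\begin{equation}\label{conjugation}
\rho_n\circ\Int(\xi)\cong\rho_{\nu(\xi)n}\qquad\text{for }\xi\in\Pi.
\end{equation}
Here $\Int(\xi)$ is conjugation by $\xi$ on $\overline\Pi$, and $\nu$ is
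regarded as a homomorphism on $\Pi$. We put
$$
\cG_0=\ker\nu,\qquad\cG_1=\nu^{-1}(\langle p\rangle),
$$
as subgroups of $\cG$, and let $\Pi_0$ and $\Pi_1$ be their inverse images in
$\Pi$. Since $\nu$ is bijective on $\Delta$, the group $\cG_0$ projects
isomorphically onto $\Gal(\Qbar/\Q)$.

\begin{proposition}\label{descent}
There is a Galois extension $N/\Omega^{\cG_1}$ with group $\Aut(H)$ such that
the fixed field of $\Int(H)$ is $\Omega^{\cG_0}$, and $\Q$ is algebraically
closed in $N$.
\end{proposition}

\begin{proof}
By Theorem \ref{monodromy}, we can write $\rho_1=\eta\cdot\rho$, where
$\eta:\overline\Pi\to k^\times$ is a character and $\rho:\overline\Pi\to H$ is
surjective. The kernel $\Lambda$ of $\rho$ consists of the elements which act as
scalars in $\rho_1$.

Let $\xi\in\Pi_1$, say $\nu(\xi)=p^i$. By (\ref{conjugation}) and (1) of
Proposition \ref{symmetries},
\begin{equation}\label{frobenius-twist}
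\rho_1\circ\Int(\xi)\cong\rho_1^{(p^i)}.
\end{equation}
The elements acting as scalars in $\rho_1^{(p^i)}$ are again those of
$\Lambda$. So $\Lambda$ is normal in $\Pi_1$, and conjugation on
$\overline\Pi/\Lambda=H$ defines a continuous homomorphism
$\theta:\Pi_1\to\Aut(H)$, with $\theta(\overline\Pi)=\Int(H)$.

The commutator subgroup of $\overline\Pi$ is killed by $\eta$ and maps onto $H$.
Restricting (\ref{frobenius-twist}) to it, we obtain
$\theta(\xi)^*V\cong V^{(p^i)}$. By Proposition \ref{outer} this means that
$\mu([\theta(\xi)])=\nu(\xi)$. Hence $\theta$ is surjective, and
$$
\theta^{-1}(\Int(H))=\overline\Pi\cdot\ker\theta=\Pi_0.
$$
Let $N\subset\widetilde\Omega$ be the fixed field of $\ker\theta$. It is Galois
over $\Omega^{\cG_1}$ with group $\Aut(H)$, and
$N^{\Int(H)}=N\cap\Omega=\Omega^{\cG_0}$. Finally
$N\cap\Qbar=\Qbar^{\,\cG_0}=\Q$.
\end{proof}

\subsection{Rationality}

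Let a finite group $\Gamma$ act on a rational function field $K(u,v)$,
preserving $K$ and sending $u$ and $v$ to Laurent monomials with coefficient
one. A theorem of Hoshi--Kang--Kitayama \cite[\S1]{hoshi-kang-kitayama} asserts
that $K(u,v)^\Gamma$ is purely transcendental over $K^\Gamma$, except possibly
when the image of $\Gamma$ in $\GL_2(\Z)$ is cyclic of order four or dihedral of
order eight. When $\Gamma$ is faithful on $K$, this is contained in
Voskresenski\u{\i}'s theorem that tori of dimension two are rational
\cite{voskresenskii}.

\begin{lemma}\label{rationality}
Every field $R$ with $\Omega^{\cG}\subset R\subset\Omega$ is purely
transcendental, of transcendence degree two, over $R\cap\Qbar$.
\end{lemma}

\begin{proof}
We have $\Omega=\Qbar(u,v)$ with $u=x_1/x_3$ and $v=x_2/x_3$, and
$R=\Omega^{\cG'}$ for a closed subgroup $\cG'\subset\cG$. The kernel of the
projection $\cG'\to\Delta$ to the second factor acts only on the constants, so
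its fixed field has the form $K(u,v)$. The quotient $\Gamma$ of $\cG'$ by this
kernel has order dividing six, and it acts on $u$ and $v$ by the monomial
substitutions (\ref{delta-action}). The theorem just quoted applies to
$R=K(u,v)^\Gamma$.
\end{proof}

\subsection{Regular realizations and embedding problems}

We recall Matzat's definition (see \cite[Ch.~IV, \S3]{malle-matzat}).

\begin{definition}
A {\bf GAR-realization} over $\Q$ of a finite group $H$ with trivial centre is a
field $N$ in which $\Q$ is algebraically closed, together with a faithful
action of $\Aut(H)$ on $N$, such that:

(1) $N^{\Int(H)}$ is a rational function field $\Q(y_1,\dots,y_m)$;

(2) every extension $R$ of $N^{\Aut(H)}$ which is regular over $\Q$ and
satisfies $\Qbar R=\Qbar(y_1,\dots,y_m)$ is a rational function field over $\Q$.
\end{definition}

We can now prove the main theorem.

\begin{theorem}\label{main}
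Let $p\geq5$ be a prime with $p\not\equiv0,\pm1\pmod7$. Let $q=p$ if
$p\equiv\pm4,\pm5\pmod{21}$, and $q=p^2$ if $p\equiv\pm2,\pm10\pmod{21}$. Then:

(1) The group $\TD(q)$ has a GAR-realization over $\Q$.

(2) Every group $A$ with $\TD(q)\subset A\subset\Aut(\TD(q))$ is the Galois
group of a regular extension of $\Q(t)$.
\end{theorem}

\begin{proof}
Let $N$ be the field given by Proposition \ref{descent}. For every $A$ as in
(2), the field $N^A$ lies between $\Omega^{\cG_1}$ and $\Omega^{\cG_0}$, and its
field of constants is $\Q$. By Lemma \ref{rationality}, it is a rational
function field in two variables over $\Q$. Taking $A=\Int(H)$ gives the first
condition for a GAR-realization. Since $\Qbar\,\Omega^{\cG_0}=\Omega$, a field
$R$ as in the second condition lies between $\Omega^{\cG_1}$ and $\Omega$, and
Lemma \ref{rationality} applies to it as well. This proves (1).

The extension $N/N^A$ comes from a geometrically irreducible \'etale Galois
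cover, with group $A$, of an open subset of the affine plane over $\Q$. By
Bertini's theorem \cite[Th.~6.3]{jouanolou}, its restriction to a line is
geometrically irreducible for all lines in a dense open subset of the dual
plane. This subset contains a line defined over $\Q$, and (2) follows.
\end{proof}

Matzat's theorem (\cite{matzat}, \cite[Ch.~IV, \S3]{malle-matzat}) states that a
finite embedding problem over $\Q$ has a proper solution if every composition
factor of its kernel has a GAR-realization over $\Q$. Together with Hilbert's
irreducibility theorem, it gives the following consequences.

\begin{corollary}\label{embedding}
(1) Every number field has infinitely many linearly disjoint Galois extensions
with group $A$, for each $A$ as in Theorem \ref{main}.

(2) Let $L/\Q$ be a finite Galois extension, and let
$\psi:\Gamma\to\Gal(L/\Q)$ be a surjection of finite groups. Suppose that all
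composition factors of $\ker\psi$ are among the groups $\TD(q)$ of Theorem
\ref{main}. Then there is a Galois extension $L'/\Q$ containing $L$, and an
isomorphism $\Gal(L'/\Q)\cong\Gamma$ under which restriction to $L$ becomes
$\psi$.
\end{corollary}

\begin{remark}
For primes below $100$, Theorem \ref{main} applies to $\TD(p)$ when
$p=5$, $17$, $37$, $47$, $59$, $67$, $79$, $89$, and to $\TD(p^2)$ when
$p=11$, $19$, $23$, $31$, $53$, $61$, $73$. For the primes of the second kind
the construction does not give $\TD(p)$, because the characteristic polynomial
of $t_0$ is not defined over $\F_{p^3}$. For $p\equiv\pm1\pmod7$ the class of
$p$ in $\Delta$ has order prime to three, and the argument of Proposition
\ref{reduction} produces no twisting by triality.
\end{remark}

\end{document}
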